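\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
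\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}

\title[Ruled varieties with infinitely many real forms]{Ruled varieties over abelian varieties with non-finitely generated automorphism group and infinitely many real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\ge3$, we construct a smooth complex projective variety of Albanese dimension $d-1$ which has a discrete, non-finitely generated automorphism group and infinitely many real forms. The examples of Dinh and Oguiso have Albanese dimension $d-2$. We prove that $d-1$ is optimal, and that it cannot be reached in non-negative Kodaira dimension. For every $d\ge4$, we also obtain examples which are projective bundles over an abelian surface and have Picard number four.
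\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. For a smooth projective variety $V$, we denote by $\kappa(V)$ its Kodaira dimension, by $\rho(V)$ its Picard number and by $a(V)$ its Albanese dimension, i.e., the dimension of the image of its Albanese morphism. We prove the following two existence theorems.

\begin{theorem}\label{thm1}
For every $d\ge3$, there are an abelian variety $A$ of dimension $d-1$ and a smooth projective variety $V$, birational to $A\times\P^1$, with the following properties:
\begin{enumerate}
\item $\Aut(V)$ is discrete;
\item $\Aut(V)$ has no finite set of generators;
\item the real forms of $V$ fall into infinitely many isomorphism classes over $\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $E$ be any elliptic curve defined over $\R$ and without complex multiplication. For every $d\ge4$, there is a vector bundle $\sF$ of rank $d-1$ on $E\times E$ such that $V=\P(\sF)$ has the properties {\rm(1)--(3)}. This variety has dimension $d$ and Picard number $4$.
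\end{theorem}

The third theorem shows that these results are sharp.

\begin{theorem}\label{thm3}
Let $V$ be a smooth projective variety of dimension $d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $a(V)=d$;
\item[(b)] $a(V)=d-1$ and $\kappa(V)\ge0$;
\item[(c)] $\rho(V)\le3$ and $K_V$ is not numerically trivial.
\end{enumerate}
Then $\Aut(V)/\Aut^0(V)$ is finitely generated and $V$ has at most finitely many real forms up to isomorphism.
\end{theorem}

The first variety with the properties (1)--(3) is due to Lesieutre \cite{Le18}. Dinh and Oguiso \cite[Th.~1.1]{DO19} found one in each dimension $d\ge2$; their varieties have $\kappa(V)=a(V)=d-2$. Dinh, Oguiso and Yu then realized, for $d\ge3$, all Kodaira dimensions $\kappa\le d-2$, and showed that $\kappa\ge d-1$ is impossible \cite{DOY22}. Among surfaces, there are blow-ups of Enriques surfaces with these properties \cite{KO19,DGLOWY}, rational surfaces with (3) \cite{DOY23}, and rational surfaces with (1) and (2) \cite{DOYZ26}. All these varieties are obtained from a rational, K3 or Enriques surface by constructions which involve blow-ups, and all of them satisfy $a(V)\le d-2$.

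In dimension two, the last inequality is forced by (3), see \cite[Th.~1.7]{DGLOWY}. Theorem \ref{thm1} shows that this is no longer so in any higher dimension. Together with Theorem \ref{thm3}, it settles the whole range $a(V)>d-2$: in this range, varieties with the properties (1)--(3) exist exactly when $d\ge3$, $a(V)=d-1$ and $\kappa(V)=-\infty$.

By Theorem \ref{thm3}(a), no blow-up of an abelian variety gives an example. The new idea is to let the automorphisms of an abelian surface act on a stable vector bundle instead. We find a bundle of rank two on $E\times E$ which is invariant under a free subgroup $\Gamma$ of finite index in $\GL_2(\Z)$. Although $\Gamma$ acts linearly on the base, it acts on certain fibres through characters of infinite order. The groups $\Aut(V)$ are, up to finite index, intersections of kernels of such characters.

In Section \ref{sect2}, we define special pairs and deduce Theorems \ref{thm1} and \ref{thm2} from their existence. The way we distinguish real structures there is adapted from \cite{Le18} and \cite[Lemma 4.5]{DO19}, and the use of an auxiliary abelian factor comes from \cite{DOY22}. In Section \ref{sect3}, we build a vector bundle from a spectral curve of genus two, as in \cite{FMW99,JM03}. We prove its invariance by a Chern class argument modelled on Mukai's proof of the connectedness of moduli spaces of sheaves \cite{Mu87,KLS06}. In Section \ref{sect4}, we obtain a special pair. The key point is the non-vanishing of a regulator integral of the kind studied by Collino \cite{Co97}. Section \ref{sect5}, which is independent of the others, contains the proof of Theorem \ref{thm3}.

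Dinh and Oguiso asked whether a smooth minimal variety can have infinitely many real forms. The varieties in Theorem \ref{thm2} are end products of the minimal model program, namely Mori fibre spaces over an abelian surface. We do not settle the case where $K_V$ is nef. We also leave open the following question.

\begin{problem}
Can a $\P^1$-bundle over an abelian surface have the property (2) or (3)?
\end{problem}

For $d=3$, the variety in Theorem \ref{thm1} is the blow-up of such a bundle at no more than two points.

\section{Construction of the varieties from a special pair}\label{sect2}

We write $\KAut(V)$ for the group of holomorphic and anti-holomorphic automorphisms of $V$. A {\it real structure} is an anti-holomorphic involution. Isomorphism classes of real forms of a projective variety $V$ correspond to $\Aut(V)$-conjugacy classes of real structures. On an abelian variety, every element of $\KAut$ is affine and so has a {\it linear part}; the translation by $b$ is denoted by $t_b$. A {\it lift} of an element of $\KAut$ to a vector bundle is understood to be linear or anti-linear on the fibres, as appropriate.

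We use $\P(\sH)$ for the bundle of lines in $\sH$. {\it Stable} means slope stable with respect to every polarization. A non-zero map between stable bundles with $c_1=0$ is an isomorphism, and lifts to a stable bundle are unique up to a scalar. We also recall that the stabilizer of an ample class in $\Aut(V)$ has finitely many connected components \cite{Li78}.

\begin{lemma}\label{lem21}
Let $\sH$ be a stable bundle of rank $2$ on an abelian surface $S$, with $c_1=0$ and $c_2\ne0$. Then the natural map $\KAut(\P(\sH))\to\KAut(S)$ is injective, and its image contains only finitely many translations.
\end{lemma}

\begin{proof}
The map exists because $Y:=\P(\sH)\to S$ is the Albanese morphism. An automorphism of $Y$ over $S$ comes from an isomorphism $\sH\simeq\sH\otimes L$, where $L^2\simeq\sO_S$. If $L$ is non-trivial, then $\sH=\nu_*M$ for a line bundle $M$ on the \'etale double cover $\nu$ defined by $L$. So $\nu^*\sH$ is the direct sum of $M$ and a translate of $M$. This gives $c_1(M)=0$ and $c_2(\sH)=0$, a contradiction. Hence $L$ is trivial and the isomorphism is a scalar. This proves the injectivity.

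It follows that a non-zero vector field on $Y$ projects to a non-zero constant vector field on $S$, so it has no zero. By Bott's theorem \cite{Bo67}, all Chern numbers of $Y$ would then vanish. Since $K_Y^3=8c_2(\sH)$, we get $\Aut^0(Y)=1$. The automorphisms lying over translations preserve the ample class $-K_Y+H$, where $H$ is the pull-back of a sufficiently ample class on $S$. So they form a finite group.
\end{proof}

From now on, $E$ is as in Theorem \ref{thm2} and $S:=E\times E$, so that $\Aut(S,0)=\GL_2(\Z)$. The curve $E$ has two real structures fixing the origin, which differ by a sign. Let $x\mapsto\bar x$ be one of them, to be chosen in Section \ref{sect4}, and define a real structure on $S$ by
$$\sigma(x,y):=(\bar y,\bar x).$$

Let $\Gamma\subset\GL_2(\Z)$ be a free subgroup of finite index normalized by $\sigma$. For a homomorphism $\ell:\Gamma\to\R$, put $\ell^\sigma(\delta):=\ell(\sigma\delta\sigma)$. We call a representation of $\Gamma$ {\it unbalanced} if it is a direct sum of characters and two of these, $\chi_1$ and $\chi_2$, satisfy
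$$\ell+\ell^\sigma\ne0\quad\text{for}\quad\ell:=\log|\chi_1/\chi_2|.$$

\begin{definition}\label{def21}
A {\it special pair} $(\sH,\Gamma)$ consists of a group $\Gamma$ as above and a $\Gamma$-linearized vector bundle $\sH$ on $S$ such that
\begin{enumerate}
\item $\sH$ is stable of rank $2$, with $c_1=0$ and $c_2\ne0$;
\item $\sigma$ lifts to an anti-linear involution of $\sH$;
\item $\Gamma$ fixes a point $p\in S$ at which the fibre $\sH_p$ is unbalanced;
\item the span $U$ of the common eigenvectors of $\Gamma$ in $H^1(S,\sH)$ is unbalanced, and $\dim U\ge3$.
\end{enumerate}
\end{definition}

These conditions persist when $\Gamma$ is replaced by a subgroup of finite index normalized by $\sigma$. By Lemma \ref{lem21}, we can regard $\KAut(\P(\sH))$ as a subgroup of $\KAut(S)$. It contains $\sigma$, and it contains $\Gamma$ with finite index.

\begin{lemma}\label{lem22}
Let $\ell:\Gamma\to\R$ be a homomorphism with $\ell+\ell^\sigma\ne0$. Let $V$ be a smooth projective variety with a surjective morphism to $S$ which is equivariant for a homomorphism $r:\KAut(V)\to\KAut(S)$ with finite kernel. Put $G:=r(\Aut(V))$ and $N:=G\cap\Gamma$. Assume that
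\begin{enumerate}
\item[(i)] $N$ has finite index in $G$, and $[\Gamma,\Gamma]\subset N\subset\Ker\ell$;
\item[(ii)] every involution in the coset $[\Gamma,\Gamma]\sigma$ is the image of a real structure of $V$.
\end{enumerate}
Then $V$ has the properties {\rm(1)--(3)} of Theorem \ref{thm1}.
\end{lemma}

\begin{proof}
The group $\Aut(V)$ is countable, hence discrete. By (i), $N$ is a non-trivial normal subgroup of infinite index in a free group. Such a subgroup is not finitely generated \cite[Ch.~I, \S3]{LS77}. So neither $G$ nor $\Aut(V)$ is finitely generated.

Choose $\delta\in\Gamma$ such that $\gamma:=\delta\sigma\delta\sigma$ satisfies $\ell(\gamma)\ne0$. Since $\sigma\gamma\sigma=\delta^{-1}\gamma\delta$, the involutions $\sigma_n:=\gamma^n\sigma\gamma^{-n}$ belong to $[\Gamma,\Gamma]\sigma$. By (ii), it is enough to show that, for fixed $n$, only finitely many $m$ are such that $\sigma_m$ is $G$-conjugate to $\sigma_n$.

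Suppose that $\sigma_m=f_m\sigma_nf_m^{-1}$ with $f_m\in G$ for infinitely many $m$. The linear part $z_m$ of $\gamma^{-m}f_m\gamma^n$ commutes with the exchange of the two factors of $S$, so it takes at most four values. Thus there are $m\ne m'$ with $z_m=z_{m'}$ and $f_{m'}f_m^{-1}\in N$. The element $f_{m'}f_m^{-1}$ is then equal to its linear part, which is $\gamma^{m'-m}$. This contradicts $N\subset\Ker\ell$.
\end{proof}

\begin{theorem}\label{thm21}
If $S$ carries a special pair $(\sH,\Gamma)$, then Theorem \ref{thm1} holds, and so does Theorem \ref{thm2} for the curve $E$.
\end{theorem}

\begin{proof}
We begin with Theorem \ref{thm1}. Let $T$ be the $(d-3)$-th power of the curve $y^2=x^3-x$, with its natural real structure $c_T$. This curve has complex multiplication, so $\Hom(S,T)=\Hom(T,S)=0$. A very general point $\tau\in T(\R)$ generates a Zariski dense subgroup. Hence at most two automorphisms of the variety $T$ preserve $Z_T:=\{0,\tau\}$.

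Let $Y:=\P(\sH)$, and let $p$ and $\ell$ be given by Definition \ref{def21}(3). Choose a point $Q\in\P(\sH_p)$ different from the two eigenlines, and put $Z:=\{Q,\sigma(Q)\}$. Let $V$ be the blow-up of $Y\times T$ at the points of $Z\times Z_T$. It is birational to $S\times T\times\P^1$.

The exceptional divisors are the only prime divisors of $V$ which the Albanese morphism $V\to S\times T$ sends to points. So every element of $\KAut(V)$ descends to $Y\times T$ and preserves $Z\times Z_T$. It acts on $S\times T$ as a product map, and therefore also on $Y\times T$, by Lemma \ref{lem21}. We obtain a homomorphism $r$ with finite kernel for which $G=\{f\in\Aut(Y)\mid f(Z)=Z\}$. In particular, $N$ has finite index in $G$.

The group $[\Gamma,\Gamma]$ acts trivially on the fibre of $Y$ over $p$. Being normalized by $\sigma$, it also acts trivially on the fibre over $\sigma(p)$. So it is contained in $N$. In a coordinate on $\P(\sH_p)$ for which the eigenlines are $0$ and $\infty$, an element of $N$ acts as a homothety under which $Q$ has a finite orbit. Hence $N\subset\Ker\ell$. Finally, if $\sigma'$ is an involution in $[\Gamma,\Gamma]\sigma$, then $\sigma'\times c_T$ preserves $Z\times Z_T$ and gives a real structure of $V$. Lemma \ref{lem22} applies.

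\smallskip

We turn to Theorem \ref{thm2}. Write $d-1=2k+m$ with $k\ge1$ and $m\in\{1,2\}$. The involution $\sigma$ fixes infinitely many torsion points. By Lemma \ref{lem21}, we can choose among them $b_1=0,b_2,\ldots,b_k$ such that the bundles $\sH_i:=t_{b_i}^*\sH$ are pairwise non-isomorphic. Shrinking $\Gamma$, we assume that it fixes all the $b_i$.

The anti-linear involution of $\sH$ normalizes the action of $\Gamma$ up to scalars, so it induces a real structure on $U$. As $\Gamma$ is countable and $m<\dim U$, a very general real $m$-dimensional subspace $\Xi\subset U$ is preserved only by those elements of $\Gamma$ which act on $U$ as scalars. Choose a real isomorphism $\xi:\C^m\to\Xi$. The classes $t_{b_i}^*\xi$ define an extension
$$0\longrightarrow\sH_1\oplus\cdots\oplus\sH_k\longrightarrow\sF\longrightarrow\sO_S^{\oplus m}\longrightarrow0,$$
to which $\sigma$ lifts. Put $V:=\P(\sF)$. We have $\rho(V)=\rho(S)+1=4$, and the Albanese morphism $V\to S$ gives the homomorphism $r$.

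An automorphism of $V$ lying over $f\in\Aut(S)$ comes from an isomorphism $f^*\sF\simeq\sF\otimes L$ with $c_1(L)=0$. By stability, this isomorphism respects the above extension. So $L$ is trivial and $f^*$ permutes the isomorphism classes of the $\sH_i$. A subgroup of finite index in $G$ therefore lies in $\Aut(\P(\sH))$, and $N$ has finite index in $G$.

For $\delta\in\Gamma$, the bundle $\delta^*\sF$ is the extension defined in the same way by $\delta^*\xi$. An isomorphism $\delta^*\sF\simeq\sF$ induces a scalar $a_i$ on each $\sH_i$ and a matrix $M\in\GL_m(\C)$ on $\sO_S^{\oplus m}$, with
$$a_i\,\delta^*\xi=\xi\circ M\quad\text{for all } i.$$
Conversely, such data give an isomorphism. Thus $N$ is the stabilizer of $\Xi$, which is the group of elements acting on $U$ as scalars. It contains $[\Gamma,\Gamma]$, and it lies in $\Ker\ell$ for the homomorphism $\ell$ given by Definition \ref{def21}(4).

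For $\delta=1$, the same relation shows that $M$ and the $a_i$ are all equal to one scalar. Since $H^0(S,\sH_i)=0$, every automorphism of $\sF$ is a scalar, and $r$ is injective. Its image contains $[\Gamma,\Gamma]\sigma$, so condition (ii) holds, and Lemma \ref{lem22} applies again.
\end{proof}

\section{A $\P^1$-bundle with an action of $\GL_2(\Z)$}\label{sect3}

The period lattice of $E$ is stable under complex conjugation, so it contains a rectangular lattice. Hence $E$ is isogenous to a curve with Legendre parameter $\lambda^{-2}$ for some real $\lambda>1$. We write this curve as
$$F:\quad y^2=(s+1)(s-\lambda^2)(s-\lambda^{-2}),$$
with origin at infinity. We have $\End(F)=\Z$. The points of order $2$ are
$$\epsilon_1=(-1,0),\qquad\epsilon_2=(\lambda^2,0),\qquad\epsilon_3=(\lambda^{-2},0).$$
Let $\varphi$ be the automorphism of $F[2]$ which exchanges $\epsilon_2$ and $\epsilon_3$. It is not the restriction of an endomorphism of $F$.

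Consider the smooth projective curve of genus two
$$C:\quad y^2=(x^2+1)(x^2-\lambda^2)(x^2-\lambda^{-2}),$$
its hyperelliptic involution $j$, and the Weierstrass points $W_\pm:=(\pm\lambda,0)$. There are two double covers $C\to F$, given by
$$\pi_1(x,y):=(x^{-2},x^{-3}y)+\epsilon_3,\qquad\pi_2(x,y):=(x^2,y).$$
They satisfy $\pi_i\circ j=-\pi_i$ and $\pi_1^{-1}(0)=\pi_2^{-1}(\epsilon_2)=\{W_+,W_-\}$. With $dz:=ds/y$, we have
\begin{equation}\label{eq31}
\pi_1^*dz=-2\,\frac{dx}{y},\qquad\pi_2^*dz=2x\,\frac{dx}{y}.
\end{equation}

Let $\sP:=\sO(\text{diagonal}-0\times F-F\times0)$ be the Poincar\'e bundle on $F\times F$, and put $P_k:=\sP|_{k\times F}$. For two morphisms $u,v$ from a variety to $F$, the class of $\langle u,v\rangle:=(u,v)^*\sP$ is additive in $u$ and in $v$, by the theorem of the cube. For $k\in F[2]$,
\begin{equation}\label{eq32}
\pi_1^*P_k\simeq\pi_2^*P_{\varphi(k)}.
\end{equation}
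Indeed, for $k\ne0$ both sides are $\sO_C(W+W'-K_C)$, where $\{W,W'\}=\pi_2^{-1}(\varphi(k))$.

\begin{definition}\label{def31}
We define a line bundle on $F\times C$ and two bundles of rank $2$ on $B:=F\times F$ by
$$\sL:=\langle\pr_1,\pi_1\circ\pr_2\rangle\otimes\pr_2^*\sO_C(W_+),\qquad\sE:=(1\times\pi_2)_*\sL,\qquad\sG:=(1\times[2])^*\sE.$$
They are defined over $\R$. We put $K:=B[2]$.
\end{definition}

Let $\eta:=c_1(\sL)-\frac12K_{F\times C}$. This is the pull-back of $c_1(\sP)$ by $1\times\pi_1$, so $\eta^2=-4$. By \eqref{eq31}, it changes sign under the covering involution $(x,y)\mapsto(-x,y)$ of $\pi_2$. The Grothendieck--Riemann--Roch formula reads $\ch(\sE)=(1\times\pi_2)_*e^\eta$. It gives $c_1(\sE)=0$ and $c_2(\sE)=2$. Hence
$$c_1(\sG)=0,\qquad c_2(\sG)=8.$$

We now lift the translations by $K$ to $\sG$. For $l\in F[2]$, the translation by $(0,l)$ has a natural lift $\theta_{(0,l)}$, as $\sG$ is a pull-back. For $k\in F[2]$, formula \eqref{eq32} gives an isomorphism $(t_k\times1)^*\sL\simeq\sL\otimes\pr_2^*\pi_2^*P_{\varphi(k)}$, and hence
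\begin{equation}\label{eq33}
t_{(k,0)}^*\sE\simeq\sE\otimes\pr_2^*P_{\varphi(k)}.
\end{equation}
A trivialization of $[2]^*P_{\varphi(k)}$ then gives a lift $\theta_{(k,0)}$. We set $\theta_{(k,l)}:=\theta_{(k,0)}\theta_{(0,l)}$.

The lifts $\theta_{(0,l)}$ commute with each other. So do the lifts $\theta_{(k,0)}$: over a general curve $F\times\{y\}$, the bundle $\sG$ is a sum of two line bundles of degree $0$ which they preserve, and lifts of translations to such a line bundle commute. The commutator of $\theta_{(k,0)}$ and $\theta_{(0,l)}$ is the sign by which $l$ acts on the chosen trivialization. This sign is the Weil pairing $\beta(k,l):=e_2(\varphi(k),l)$. So the commutator pairing on $K$ is
$$e\big((k,l),(k',l')\big)=\beta(k,l')\,\beta(k',l)\in\{\pm1\}.$$
Since $\varphi$ is an involution preserving $e_2$, the pairing $\beta$ is symmetric. Therefore $e$ is invariant under $(k,l)\mapsto(l,k)$ and $(k,l)\mapsto(k+l,l)$, and thus under $\GL_2(\Z)$.

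\begin{lemma}\label{lem31}
The bundle $\sG$ is stable, and so is its pull-back to any connected finite \'etale cover of $B$.
\end{lemma}

\begin{proof}
Suppose that $L\subset\sG$ is a saturated invertible subsheaf of non-negative degree for some polarization. Let $L'$ be its image under some $\theta_\kappa$; it has the same Chern class as $L$. If $L'\ne L$, then $L\oplus L'\to\sG$ is injective. Its determinant is a non-zero section of a line bundle of degree $\le0$, so the map is an isomorphism. Then $c_1(L)=0$ and $c_2(\sG)=0$, which is false. So $L$ is preserved by all the $\theta_\kappa$.

Thus $L$ descends to $L_0\subset\sE$, and \eqref{eq33} restricts to $t_{(k,0)}^*L_0\simeq L_0\otimes\pr_2^*P_{\varphi(k)}$. The endomorphism
$$F\to\Pic^0(F)=F,\qquad k\mapsto(t_{(k,0)}^*L_0\otimes L_0^{-1})|_{0\times F},$$
then agrees with $\varphi$ on $F[2]$, a contradiction.

On an \'etale cover, the first part of the argument shows that a saturated invertible subsheaf of non-negative degree is invariant under the covering translations. It descends to $\sG$, which we have just excluded.
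\end{proof}

By Lemma \ref{lem21}, $\KAut(\P(\sG))$ is a subgroup of $\KAut(B)$. It contains $K$ as a normal subgroup, and it contains the complex conjugation $c$. Put
$$A:=B/K,\qquad X:=\P(\sG)/K,\qquad G:=\KAut(\P(\sG))/K.$$
The group $G$ acts on the $\P^1$-bundle $X\to A$.

\begin{proposition}\label{prop31}
The linear part gives an isomorphism $G\simeq\GL_2(\Z)\times\langle c\rangle$.
\end{proposition}

\begin{proof}
Let $K'\supset K$ be the finite group of translations in $\Aut(\P(\sG))$. The bundle of traceless endomorphisms of $\sG$ has $h^0=h^2=0$ and Euler characteristic $-32$. It descends to $B/K'$ together with its trace form, and the descended bundle has $h^1=32/|K'|$. Serre duality gives a non-degenerate alternating form on its $H^1$, so this number is even. Hence $K'=K$, which proves the injectivity.

Let $\gamma\in\GL_2(\Z)$ and $\sG':=\gamma^*\sG$. For the surjectivity, it suffices to find $b\in B$ and $L\in\Pic^0(B)$ with $t_b^*\sG\simeq\sG'\otimes L$. Assume that there are none. By stability, there is then no non-zero map between two such bundles, in either direction.

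Let $T:=B\times\Pic^0(A)$. Write the points of $T\times B$ as $(b,\xi,x)$, and define $m(b,\xi,x):=b+x$ and $n(b,\xi,x):=x$. Let $\mathcal Q$ be the pull-back to $T\times B$, in the variables $(\xi,x)$, of the Poincar\'e bundle of $A$. Consider
$$\mathcal V:=m^*\sG^\vee\otimes n^*\sG'\otimes\mathcal Q.$$
Let $K$ act on the variable $x$. The translations lift to $\sG$ and to $\sG'$ with the same commutator pairing, since $\gamma^*e=e$. So the induced lifts to $\mathcal V$ commute. After rescaling the lifts of a basis of $K$ so that their squares are $1$, we get an action of $K$. Thus $\mathcal V$ descends to $T\times A$.

On each fibre of $T\times A\to T$, the descended bundle has $h^0=h^2=0$ by our assumption, and its Euler characteristic is $-32/16=-2$. So its first direct image $\mathcal W$ is a vector bundle of rank $2$ on $T$. By Grothendieck--Riemann--Roch,
$$\ch(\mathcal W)=-\frac1{16}\,\pr_{T*}\Big((2-8\,m^*[0])(2-8\,n^*[0])\,e^{c_1(\mathcal Q)}\Big)=1+e^{\eta'}-4v-4w.$$
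Here $\eta'$ is the restriction of $c_1(\mathcal Q)$ to $\{x=-b\}\simeq T$, and $v$, $w$ are the pull-backs to $T$ of the classes of a point in $\Pic^0(A)$ and in $B$. As $v^2=w^2=0$, the total Chern class is
$$c(\mathcal W)=(1+\eta')(1+4v)(1+4w).$$
Hence $c_4(\mathcal W)=16\,vw\ne0$. This is impossible for a bundle of rank $2$.
\end{proof}

We name the elements of $G$ by their linear parts, and put
$$\iota:=-1,\qquad h:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\zeta:=\begin{pmatrix}1&-1\\1&0\end{pmatrix}.$$
Then $\zeta^3=\iota$ and $h\zeta h=\zeta^{-1}$.

\begin{lemma}\label{lem32}
There is a point $p_0\in A$ fixed by $\zeta$, $h$ and $c$. At least one of the involutions $ch$ and $\iota ch$ has a fixed point in the fibre of $X$ over $p_0$.
\end{lemma}

\begin{proof}
As $\det(1-\zeta)=1$, the element $\zeta$ has exactly one fixed point $p_0$ in $A$. This point is fixed by $h$ and $c$, which normalize $\langle\zeta\rangle$.

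Let $\sA$ be the direct image of $T_{X/A}$ on $A$. It is the descended bundle of traceless endomorphisms considered above, so $h^0=h^2=0$ and $h^1=2$. By Lemma \ref{lem21}, $H^0(X,T_X)=0$. So the connecting map $H^0(A,T_A)\to H^1(A,\sA)$ is an equivariant isomorphism, and $\zeta$ has trace $1$ on $H^1(A,\sA)$. By the holomorphic Lefschetz formula, $\zeta$ has trace $-1$ on $\sA_{p_0}\simeq\mathfrak{sl}_2$. Hence $\zeta$, and also $\iota=\zeta^3$, acts on the fibre $X_{p_0}$ as $w\mapsto-w$ in a suitable coordinate.

The anti-holomorphic involution $ch$ commutes with $\iota$. So it acts on $X_{p_0}$ either as $w\mapsto a\bar w$, or as $w\mapsto a/\bar w$ with $a$ real. In the first case it fixes $0$. In the second case, $ch$ has fixed points if $a>0$, and $\iota ch$ has fixed points if $a<0$.
\end{proof}

\section{Existence of a special pair}\label{sect4}

We keep the notation of Section \ref{sect3}. In view of Theorem \ref{thm21}, the following result completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

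\begin{theorem}\label{thm41}
For a suitable choice of the real structure $x\mapsto\bar x$ of $E$, the surface $S=E\times E$ carries a special pair.
\end{theorem}

The characters of infinite order come from the next lemma. Define $g\in\Aut(F\times F)$ by $g(z_1,z_2):=(z_1+2z_2,z_2)$. Both $g$ and $-1$ fix the point $p_1:=(0,\epsilon_2)$.

\begin{lemma}\label{lem41}
The maps $-1$ and $g$ lift to $\sE$. Each of the spaces $\sE_{p_1}$ and $H^1(\sE)$ is the direct sum of two lines preserved by both lifts. On these lines, the two eigenvalues of $-1$ are distinct, and the two eigenvalues of $g$ have distinct absolute values.
\end{lemma}

\begin{proof}
We have $\sE_{p_1}=\sL_{(0,W_+)}\oplus\sL_{(0,W_-)}$. The only non-zero direct image of $\sP$ on $F$ is $R^1\pr_{2*}\sP$, which is the structure sheaf of the origin. By flat base change along $\pi_1$, restriction to the curves $F\times\{W_\pm\}$, on which $\sL$ is trivial, gives
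$$H^1(\sE)=H^1(\sL)\simeq\bigoplus_\pm H^1\big(\sL|_{F\times\{W_\pm\}}\big)=H^1(\sO_F)\otimes\sE_{p_1}.$$
Our lifts will be induced by lifts to $\sL$ of maps fixing $(0,W_\pm)$ and preserving these two curves. So it is enough to study $\sE_{p_1}$.

The map $(-1)\times j$ lifts to $\sL$, as $\sP$ is symmetric and $j(W_+)=W_+$. The natural action of $j$ on $\sO_C(W_+)$ is $-1$ on the fibre at $W_+$ and $+1$ on the fibre at $W_-$. The factor coming from $\sP$ contributes the same scalar at the two points $(0,W_\pm)$. This proves the assertions about $-1$.

The map $g$ is covered by $g'(z,P):=(z+2\pi_2(P),P)$ on $F\times C$, and
$$g'^*\sL\simeq\sL\otimes\pr_2^*M^{\otimes2},\qquad M:=\langle\pi_2,\pi_1\rangle.$$
Give $\sP$ a Hermitian metric with translation invariant curvature. This curvature form is a non-zero real multiple of $i(dz_1\wedge d\bar z_2+dz_2\wedge d\bar z_1)$. By \eqref{eq31}, the curvature form of $M$ is a non-zero real multiple of
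$$\Omega:={\rm Re}(x)\,\frac{i\,dx\wedge d\bar x}{|y|^2}.$$
This form changes sign under $x\mapsto-x$, so $\deg M=0$. Moreover $j^*M\simeq M$, while $j$ acts on $\Pic^0(C)$ as $-1$. Hence $M^{\otimes2}$ is trivial and $g'$ lifts to $\sL$.

Equip $\sL$ with the metric induced by that of $\sP$ and by any metric on $\sO_C(W_+)$. The lift of $g'$ multiplies norms by $e^u$, for a smooth real function $u$ on $F\times C$. Comparing the curvature forms of $\sL$ and $g'^*\sL$, we find that $dd^cu=a\,\pr_2^*\Omega$ with a constant $a\ne0$. In particular, $u$ is constant on each curve $F\times\{P\}$, so it is a function on $C$. The eigenvalues we are looking for have absolute values $e^{u(W_\pm)}$.

The function $(x-\lambda)/(x+\lambda)$ has divisor $2W_+-2W_-$. With $dd^c=\frac i\pi\partial\bar\partial$, the Poincar\'e--Lelong formula gives
$$2\big(u(W_+)-u(W_-)\big)=a\int_C\log\Big|\frac{x-\lambda}{x+\lambda}\Big|\;{\rm Re}(x)\,\frac{i\,dx\wedge d\bar x}{|y|^2}.$$
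Since $\lambda>0$, the logarithm and ${\rm Re}(x)$ have opposite signs wherever ${\rm Re}(x)\ne0$. So the integral is strictly negative, and $u(W_+)\ne u(W_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}]
{\it The bundle.} Let $q:B\to A$ be the quotient map. Choose $b_0\in q^{-1}(p_0)$ and an isogeny $\psi:E\to F$. Put
$$\mu:=t_{b_0}\circ(\psi\times\psi):S\to B,\qquad\nu:=q\circ\mu\circ[4]:S\to A,\qquad\sH:=[4]^*\mu^*\sG.$$
Then $\P(\sH)=X\times_AS$, and condition (1) of Definition \ref{def21} holds by Lemma \ref{lem31}.

As $\Hom(E,F)\simeq\Z$, the two real structures of $E$ fixing the origin correspond under $\psi$ to those of $F$. So every element of $G$ lifts through $\nu$ to an affine map of $S$. Let $\widetilde G\subset\KAut(S)$ be the group of all these maps. The kernel of $\widetilde G\to G$ is the finite group of translations by points of $\nu^{-1}(p_0)$. Since $\nu(0)=p_0$, the linear map $\zeta$ belongs to $\widetilde G$. We choose the real structure of $E$ so that $\sigma\in\widetilde G$ covers one of $ch$, $\iota ch$ which has a fixed point in $X_{p_0}$, see Lemma \ref{lem32}.

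Every $f\in\widetilde G$ lifts to $\sH$. Indeed, write $[4]\circ f=f'\circ[4]$. Then $f'$ lifts to $\P(\mu^*\sG)$, so $f'^*\mu^*\sG\simeq\mu^*\sG\otimes L$ for some $L\in\Pic^0(S)$; the pull-back is conjugated if $f$ is anti-holomorphic. As $-1$ lifts to $\sG$, the line bundle $\det\sG$ has order at most $2$. So $[4]^*L\simeq L^4$ is trivial, and $f^*\sH\simeq\sH$.

A lift of $\sigma$ to $\sH$ has scalar square. It preserves a line in the fibre at the origin, so this scalar is a positive real number. Rescaling the lift, we obtain condition (2).

\smallskip

{\it The group.} The fixed point set $A^\iota$ is finite and $G$-invariant. So $\Sigma:=\nu^{-1}(A^\iota)$ is finite and $\widetilde G$-invariant, and it contains $\nu^{-1}(p_0)$. The bundle $\sH$ is the pull-back of $\sE$ by the \'etale Galois cover $\nu':=(1\times[2])\circ\mu\circ[4]$, through which $\nu$ factors. Choose $\tilde p\in\nu'^{-1}(p_1)$. The maps $-1$ and $g$ of Lemma \ref{lem41} lift through $1\times[2]$, so they induce elements of $G$. Hence $\tilde p\in\Sigma$, and these two maps are covered by elements $\tilde\iota,\tilde g\in\widetilde G$ which fix $\tilde p$.

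Let $\Gamma$ be a normal subgroup of finite index in $\widetilde G$ which consists of holomorphic maps, fixes $\Sigma$ pointwise, and is free. It exists because $\GL_2(\Z)$ is virtually free. It is a subgroup of finite index in $\GL_2(\Z)$. Lifting free generators, we get a $\Gamma$-linearization of $\sH$.

The group $\Gamma$ commutes with $\tilde\iota:s\mapsto2\tilde p-s$ and with the covering translations of $\nu'$. For each of these finitely many maps of finite order, the commutators of a lift to $\sH$ with the action of $\Gamma$ define a character of $\Gamma$ of finite order. Replacing $\Gamma$ by a smaller normal subgroup of $\widetilde G$ of finite index, we make these characters trivial. Then $\Gamma$ preserves the subspace $H^1(\sE)\subset H^1(\sH)$. It also preserves the two eigenlines of $\tilde\iota$ in this subspace, and those in $\sH_{\tilde p}=\sE_{p_1}$. A positive power of $\tilde g$ lies in $\Gamma$. So, by Lemma \ref{lem41}, each of $\sH_{\tilde p}$ and $H^1(\sE)$ is a sum of two characters $\chi_1,\chi_2$ of $\Gamma$ with $\log|\chi_1/\chi_2|\ne0$.

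As $\Gamma$ is normal in $\widetilde G$, the space $U$ of Definition \ref{def21}(4) is preserved by the lifts of all elements of $\widetilde G$. It contains $H^1(\sE)$, which is the subspace of $H^1(\sG)$ fixed by the $\theta_{(0,l)}$. So it contains the image of this subspace under $\theta_{(\epsilon_1,0)}$, on which the $\theta_{(0,l)}$ act by a non-trivial character. Hence $\dim U\ge4$.

\smallskip

{\it Unbalanced representations.} Let $\Lambda_1\subset\Hom(\Gamma,\R)$ be the set of all $\log|\chi_1/\chi_2|$ such that $\sH_p=\chi_1\oplus\chi_2$ at some fixed point $p$ of $\Gamma$. Let $\Lambda_2$ be the set of all $\log|\chi_1/\chi_2|$ such that $\chi_1$ and $\chi_2$ occur in $U$. Each $\Lambda_i$ is invariant under conjugation by $\widetilde G$ and contains a non-zero element $\ell$. To get conditions (3) and (4), we must show that $\sigma$ does not act as $-1$ on the whole of $\Lambda_i$.

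Suppose that it does. Then so does every conjugate of $\sigma$. The element $\omega:=\zeta^2$ has order $3$ and satisfies $\omega=\sigma\cdot\omega\sigma\omega^{-1}$. So the normal closure $\Delta$ of $\omega$ in $\widetilde G$ fixes $\ell$. The quotient of $\SL_2(\Z)=\Z/4*_{\Z/2}\Z/6$ by the normal closure of $\omega$ is finite, so $\Delta$ has finite index in $\widetilde G$. By transfer, the $\Delta$-invariant homomorphism $\ell|_{\Gamma\cap\Delta}$ extends to a homomorphism $\Delta\to\R$. The extension is zero, because $\Delta$ is generated by elements of finite order. Thus $\ell$ vanishes on a subgroup of finite index in $\Gamma$, and $\ell=0$. This contradiction ends the proof.
\end{proof}

\section{Finiteness in the remaining cases}\label{sect5}

In this section, we prove Theorem \ref{thm3}; the earlier notation is no longer in force. A subgroup of $\GL_n(\Z)$ is called {\it arithmetic} if it has finite index in the group of integral points of its Zariski closure. We will use the following classical facts, see \cite[Th.~4.1--4.3]{PR94} and \cite[Ch.~2 and 8]{Se83}.

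\begin{proposition}\label{prop51}
\begin{enumerate}
\item A surjective homomorphism of linear algebraic groups over $\Q$ maps arithmetic subgroups to arithmetic subgroups.
\item Virtually solvable subgroups of $\GL_n(\Z)$ are virtually polycyclic.
\item Arithmetic groups and virtually polycyclic groups are finitely generated and have finitely many conjugacy classes of finite subgroups.
\end{enumerate}
\end{proposition}

Let $B$ be an abelian variety and $Y$ a smooth projective variety. A morphism $f:B\times Y\to B$ defines a map
$$\tau_f(b,y):=(b+f(b,y),y).$$
Let $\mathcal T$ be the group of those $\tau_f$ which are automorphisms. As $f$ factors through the Albanese variety, $\tau_f$ belongs to $\mathcal T$ exactly when its action $\bar\tau_f=1+f_*$ on $H:=H_1(B\times Y,\Z)/\text{torsion}$ is invertible. Let $\mathfrak a\subset\End(H\otimes\C)$ be the span of all the $f_*$, and let $\mathbf L$ be the algebraic group of invertible elements of $1+\mathfrak a$.

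\begin{definition}\label{def51}
A subgroup of $\mathcal T$ is {\it standard} if it is commensurable with a subgroup of the form
$$\{\tau_f\in\mathcal T\mid f\in M,\ \bar\tau_f\in\mathbf H\},$$
where $M$ is an additive group of morphisms $B\times Y\to B$ and $\mathbf H$ is an algebraic subgroup of $\mathbf L$.
\end{definition}

Finite intersections of standard subgroups are standard. Moreover, the image of a standard subgroup in $\GL(H)$ is arithmetic. To see this, let $\overline M:=\{f_*\mid f\in M\}$. The image of the displayed group is $\GL(H)\cap\mathbf H\cap(1+\overline M)$, and its Zariski closure lies in $\mathbf H\cap(1+\overline M\otimes\C)$. If $n$ is the index of $\overline M$ in its saturation in $\End(H)$, then every integral point of the closure which is congruent to $1$ modulo $n$ belongs to the image.

\begin{lemma}\label{lem51}
The stabilizer in $\mathcal T$ of a coherent ideal sheaf $I$ on $B\times Y$ is standard.
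\end{lemma}

\begin{proof}
By \cite{EH79}, there is an integer $k$ such that $I=\bigcap_x(I+\mathfrak m_x^k)$, where $x$ runs over the closed points. Let $J\to Y$ be the Grassmann bundle whose fibre at $y$ consists of all linear subspaces of $\sO_{B\times Y}/\mathfrak m_{(0,y)}^k$. By translation, we identify the germ of $B\times Y$ at $(b,y)$ with its germ at $(0,y)$. In linear coordinates $\beta$ on $B$, an element $\tau\in\mathcal T$ with $\tau^*d\beta=a\,d\beta+\eta$, where $\eta$ is a vector of holomorphic $1$-forms on $Y$, acts on this germ by
$$(\beta,y')\longmapsto\Big(a\beta+\int_y^{y'}\eta,\ y'\Big).$$
The same formula defines an algebraic action of $\mathbf L$ on $J$ over $Y$. So $\tau_f$ acts on $B\times J$ by $(b,j)\mapsto(b+f(b,y),\bar\tau_f\,j)$, where $y$ is the image of $j$.

The subspaces $(I+\mathfrak m_x^k)/\mathfrak m_x^k$ form a constructible subset $R_0$ of $B\times J$. By the choice of $k$, it has the same stabilizer as $I$. The closures of the sets $R_i$, where $R_{i+1}:=\overline{R_i}\setminus R_i$, determine $R_0$. Passing to their irreducible components, we are reduced to showing that the stabilizer $N$ of an irreducible closed subset $R\subset B\times J$ is standard.

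Let $B'\subset B$ be the largest abelian subvariety whose translations preserve $R$. It is normalized by $N$, so $N$ acts on $R':=R/B'\subset(B/B')\times J$. Consider a component of the fibre of $R'\to J$ through a very general point. It is not invariant under any non-zero abelian subvariety of $B/B'$. Otherwise, as these subvarieties are countable in number, one of them would preserve $R'$. So the Gauss map of this component is generically finite \cite[(4.14)]{GH79}. We get an $N$-equivariant rational map
$$R'\dashrightarrow J\times{\rm Gr}\big({\rm Lie}(B/B')\big)$$
which is generically finite onto its image.

Let $R''$ be the normalization of the closure of this image in the function field of $R'$. The group $N$ acts on $R''$, and it acts on the above target through a linear algebraic group. So a subgroup of finite index preserves the isomorphism class of an ample line bundle on $R''$. A smaller subgroup $N_1$ of finite index then acts on $R''$ through a connected linear algebraic group. The orbits of such a group are unirational, so the rational map $R''\dashrightarrow B/B'$ is $N_1$-invariant.

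Hence the subgroup $N_2\subset N$ which leaves the projection $R\to B/B'$ invariant has finite index. Let $M$ be the additive group of all $f$ which send the image of $R$ in $B\times Y$ into $B'$. For $f\in M$, an element $\tau_f\in\mathcal T$ preserves $R$ if and only if $1\times\bar\tau_f$ does, because $R$ is $B'$-invariant. So $N_2$ has the form in Definition \ref{def51}, with $\mathbf H:=\{h\in\mathbf L\mid(1\times h)(R)=R\}$.
\end{proof}

\begin{lemma}\label{lem52}
Let $V'$ be a smooth projective birational model of $B\times Y$. Then $\mathcal T\cap\Aut(V')$ is standard.
\end{lemma}

\begin{proof}
Let $W$ be the normalization of the graph of the birational map, with projections $\pi:W\to B\times Y$ and $\pi':W\to V'$. As $B\times Y$ is smooth, there is an effective $\pi$-exceptional Cartier divisor $D$ such that $-D$ is $\pi$-ample. After replacing $D$ by a multiple, $W$ is the blow-up of $I:=\pi_*\sO_W(-D)$, and $I\sO_W=\sO_W(-D)$. The group $\mathcal T\cap\Aut(V')$ acts on $W$ and permutes the exceptional prime divisors. So a subgroup of finite index lies in the stabilizer $N$ of $I$. By Lemma \ref{lem51}, it remains to show that a subgroup of finite index in $N$ acts on $V'$.

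The group $N$ acts on $W$, compatibly with its action on $A':=B\times\Alb(Y)$. If $L$ is the pull-back of a sufficiently ample divisor of $Y$, then $L-D$ is $N$-invariant and ample over $A'$. So $N$ preserves a compact slice of the closed cone of curves in $N_1(W/A')$, as well as a lattice. Hence it acts on $N_1(W/A')$ through a finite group. The rational map $V'\dashrightarrow A'$ is a morphism, so the curves contracted by $\pi'$ lie in fibres over $A'$. The kernel of the action on $N_1(W/A')$ therefore preserves the set of these curves, and it descends to $V'$.
\end{proof}

\begin{lemma}\label{lem53}
Assume that $\kappa(V)\ge0$ and $a(V)\ge d-1$. Then $\KAut(V)$ has a normal subgroup $N\subset\Aut(V)$ such that
\begin{enumerate}
\item $\Aut(V)/N$ is virtually abelian;
\item the action of $N$ on $H_1(V,\Z)/\text{\rm torsion}$ has arithmetic image and virtually abelian kernel.
\end{enumerate}
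\end{lemma}

\begin{proof}
A smooth projective variety with $\kappa\ge0$ whose Albanese morphism has relative dimension at most $3$ has a good minimal model \cite[\S4]{La11}. Let $V_m$ be such a model of $V$, and $V_m\to Z$ the morphism onto its canonical model. The group $B:=\Aut^0(V_m)$ is an abelian variety, and every rational action of a connected algebraic group on $V_m$ factors through it \cite{Ha87}. The elements of $\KAut(V)$ act on $V_m$ as isomorphisms in codimension one. So they preserve the space of vector fields and normalize $B$. The group $B$ acts trivially on $Z$, and its stabilizers on $V_m$ are finite.

We claim that $\dim B\ge\dim V_\eta-1$, where $V_\eta$ is the generic fibre of $V_m\to Z$, defined over $k:=\C(Z)$. The geometric generic fibre has terminal singularities and torsion canonical class. By \cite[Th.~8.3]{Ka85}, its Albanese morphism becomes a product after a finite \'etale base change. So the abelian variety $\Aut^0(V_\eta)$ acts transitively on the Albanese variety of this fibre. Hence the induced homomorphism $\Aut^0(V_\eta)\to\Alb(V)_k$ has an image of dimension at least $\dim V_\eta-1$. By Chow's rigidity theorem, this image is $(B_1)_k$ for an abelian subvariety $B_1\subset\Alb(V)$. Poincar\'e reducibility gives a homomorphism $(B_1)_k\to\Aut^0(V_\eta)$ with finite kernel. This is a rational action of $B_1$ on $V_m$, and the claim follows.

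By the Nishi--Matsumura theorem \cite[Th.~2]{Br10}, $V_m$ is a homogeneous fibre bundle over $B/\Delta$ for a finite subgroup $\Delta\subset B$. Shrinking $\Delta$, we may assume that the fibre is connected. Let $Y$ be a $\Delta$-equivariant resolution of this fibre. Then $V':=V\times_{B/\Delta}B$ is an \'etale Galois cover of $V$ with group $\Delta$, and it is birational to $B\times Y$. Define $N$ as the group of automorphisms of $V$ which act trivially on the rational quotient of $V$ by $B$, that is, on $Y/\Delta$. It is normal in $\KAut(V)$.

By \cite[Th.~14.10]{Ue75}, $\Aut(V)$ acts on $Z$ through a finite group. So there is a subgroup $G_1\subset\Aut(V)$ of finite index whose elements act trivially on $Z$ and lift to automorphisms of $V'$ commuting with $\Delta$. The lifts normalize $B$, so they act birationally on $Y$ over $Z$. By the claim, $Y\to Z$ has relative dimension at most $1$, and $Y$ is not uniruled. So the group of birational self-maps of $Y$ over $Z$ is virtually abelian. This proves (1).

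An element of $G_1\cap N$ has a lift which acts trivially on $Y$. Every birational self-map of $B\times Y$ over $Y$ belongs to $\mathcal T$. So the centralizer $N'$ of $\Delta$ in $\mathcal T\cap\Aut(V')$ maps onto a subgroup of finite index in $N$. Now $\tau_f$ commutes with $\Delta$ exactly when $f$ is $\Delta$-invariant, which is an additive condition. By Lemma \ref{lem52}, $N'$ is standard, so its image in $\GL(H)$ is arithmetic. The space $H_1(V,\Q)$ is a quotient representation of $H\otimes\Q$. By Proposition \ref{prop51}(1), the image of $N$ is arithmetic. Finally, $H_1(B,\Q)\to H_1(V,\Q)$ is injective. So if $\tau_f\in N'$ acts trivially on $H_1(V,\Q)$, then $f$ is constant and $\tau_f\in B$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $G:=\KAut(V)/\Aut^0(V)$. Its action on the N\'eron--Severi lattice has finite kernel \cite{Li78}. So, by Proposition \ref{prop51}(2), its virtually solvable subgroups are virtually polycyclic. By \cite[Th.~1.2]{DGLOWY}, a projective variety with a real form has finitely many of them as soon as $H^1({\rm Gal}(\C/\R),\Aut(V)/\Aut^0(V))$ is finite. It is therefore enough to show that $G$ is finitely generated and has finitely many conjugacy classes of finite subgroups.

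Assume (a) or (b). Since (a) implies $\kappa(V)\ge0$, Lemma \ref{lem53} applies. Let $P$ and $\overline G$ be the kernel and the image of the action of $G$ on $H_1(V,\Z)/\text{torsion}$. The group $P$ is virtually solvable, hence virtually polycyclic. Let $\mathbf D\subset\mathbf G$ be the Zariski closures of the image of $N$ and of $\overline G$. Then $D:=\overline G\cap\mathbf D$ is an arithmetic normal subgroup of $\overline G$. The quotient $\overline G/D$ is virtually abelian and lies in an arithmetic subgroup of $\mathbf G/\mathbf D$, so it is virtually polycyclic. Thus $G$ is finitely generated.

We now use Proposition \ref{prop51}(3) three times. The group $\overline G/D$ has finitely many conjugacy classes of finite subgroups. The preimage in $\overline G$ of each of them is arithmetic, so $\overline G$ has the same property. The preimage in $G$ of a finite subgroup of $\overline G$ is virtually polycyclic, so $G$ has this property too.

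Assume (c). We show that $G$ is virtually solvable, which suffices by Proposition \ref{prop51}. If it is not, the Zariski closure of its image in $\GL({\rm NS}(V)\otimes\C)$ contains a non-trivial connected semisimple group. This group fixes $K_V\not\equiv0$. So $\rho(V)=3$, and the group acts as $\SL_2$ on a complementary plane. The invariant polynomial $x\mapsto(x^d)$ is then a power of a linear form. But $d\ge2$, and by the Hodge index theorem the Hessian of this polynomial at an ample class is non-degenerate. This contradiction completes the proof.
\end{proof}

\end{document}
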